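\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ncsat}[1]{\ensuremath{\#\mathrm{CSAT}(\m{#1})}}
\newcommand{\npol}[1]{\ensuremath{\#\mathrm{POLSAT}(\m{#1})}}
\newcommand{\nword}[1]{\ensuremath{\#\mathrm{WORD}(\m{#1})}}
\newcommand{\shp}{\ensuremath{\#\mathsf{P}}}
\newcommand{\np}{\ensuremath{\mathsf{NP}}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\keywords{counting complexity, solving equations, supernilpotent algebras, word maps, one-relator groups}

\begin{document}

\begin{abstract}
We determine the complexity of counting the solutions of a single equation over every finite algebra from a congruence modular variety. The problem is solvable in polynomial time if the algebra is $2$-supernilpotent and is \shp-complete otherwise, whether the equation is given by expressions or by circuits. For a finite group $\m G$ the tractable case is nilpotency of class at most two. We prove that this remains so for equations without constants, that is, for counting homomorphisms from one-relator groups to $\m G$. We also classify approximate counting of these homomorphisms. Random sampling succeeds if $\m G$ is solvable, while for every non-solvable $\m G$ approximation within a factor $2^{\ell^\varepsilon}$ is \np-hard, where $\ell$ is the length of the relator.
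\end{abstract}

\title[Counting solutions of a single equation]{Counting solutions of a single equation over~finite groups and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
An equation over a fixed finite algebra raises two basic computational questions: whether it has a solution, and how many solutions it has. The first has been studied extensively. Goldmann and Russell \cite{gr} showed that it can be answered in polynomial time over nilpotent groups and is \np-complete over non-solvable groups. For the remaining groups the known results are partial and often depend on the Exponential Time Hypothesis \cite{ikkw}. The complexity can even change when a definable operation is added to the language \cite{hs-a4}. Idziak and Krzaczkowski \cite{ik} removed this dependence by presenting equations as circuits. They studied algebras from congruence modular varieties, a class that includes groups, rings, loops and lattices. Here too some of the later classification results rest on unproved circuit lower bounds \cite{ikk}.

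This paper is about the second question. For a finite algebra $\m A$ we consider the following problems.
\begin{description}
\item[\npol{A}] given two polynomials $g_1,g_2$ over $\m A$, written as expressions in the variables $x_1,\ldots,x_n$, find the number of $\ov a\in A^n$ with $g_1(\ov a)=g_2(\ov a)$.
\item[\ncsat{A}] the same problem with $g_1,g_2$ given by circuits over $\m A$.
\end{description}
Polynomials may contain constants. For a finite group $\m G$ the case without constants is of independent interest.
\begin{description}
\item[\nword{G}] given a word $w$ in $x_1^{\pm1},\ldots,x_n^{\pm1}$, find the number of $\ov a\in G^n$ with $w(\ov a)=1$.
\end{description}
This is the number of homomorphisms from $\langle x_1,\ldots,x_n\mid w\rangle$ to $\m G$. Dividing it by $|G|^n$ gives the \emph{word probability} $P_{\m G}(w)$.

Counting solutions of \emph{systems} of equations is well understood. Over a group it is tractable in the abelian case and \shp-complete otherwise \cite{nj}, and in general it falls under the dichotomy for counting constraint satisfaction problems \cite{klt,bulatov-csp}. The hardness results do not carry over to one equation, because one equation need not be able to express a conjunction. Over a nilpotent group, for example, the solutions of a satisfiable equation make up at least a constant fraction of all assignments \cite{kk}.

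For one equation the closest earlier results concern polynomials of bounded degree. Ehrenfeucht and Karpinski \cite{ek} showed that counting zeros over the two-element field is easy in degree two and \shp-complete in degree three. Cai, Chen, Lipton and Lu \cite{ccll} evaluated quadratic exponential sums for every modulus and proved hardness for several families of higher degree. For groups, Kuperberg and Samperton \cite{ks} proved that counting homomorphisms from $3$-manifold groups to a non-abelian simple group is hard. Samperton and Wei\ss{} \cite{sw} proved hardness for finitely presented sources and all non-abelian targets, and gave an algorithm for targets of class two under cohomological restrictions on the source. As far as we know, none of the three problems above had been classified, even for $p$-groups.

We classify all three. The dividing line is $2$-supernilpotency, that is, the vanishing of the ternary commutator $[1,1,1]$.

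\begin{thm}\label{thm-alg}
Let $\m A$ be a finite algebra of finite type from a congruence modular variety. If $\m A$ is $2$-supernilpotent, then \npol{A} and \ncsat{A} are solvable in polynomial time. Otherwise both are \shp-complete.
\end{thm}

Throughout, hardness refers to polynomial time Turing reductions. Theorem~\ref{thm-alg} is proved in Section~\ref{sec-exact}. In contrast to the decision problem, it leaves no gap and does not depend on how the equation is written. For groups it does not depend on the presence of constants either.

\begin{thm}\label{thm-word}
Let $\m G$ be a finite group. If $\m G$ is nilpotent of class at most two, then \nword{G} is solvable in polynomial time. Otherwise it is \shp-complete.
\end{thm}

If an approximate answer is enough, the boundary moves from class two to solvability.

\begin{thm}\label{thm-approx}
Let $\m G$ be a finite group and let $\ell$ denote the length of the input word~$w$.
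\begin{enumerate}
\item If $\m G$ is solvable, then a randomized algorithm running in time $O(\ell/\delta^2)$ computes $P_{\m G}(w)$ with relative error at most $\delta$, with probability at least $3/4$.
\item If $\m G$ is not solvable, then there is $\varepsilon>0$ such that approximating $P_{\m G}(w)$ within a factor $2^{\ell^{\varepsilon}}$ is \np-hard.
\end{enumerate}
\end{thm}

Part (1) follows at once from a theorem of Nikolov and Segal \cite{ns}. The new part is (2). It does not follow from the hardness of the decision problem, since $w=1$ always has a solution. Together the last two theorems give a trichotomy.

\begin{cor}
Counting homomorphisms from a one-relator group to a fixed finite group $\m G$
\begin{itemize}
\item takes polynomial time if $\m G$ is nilpotent of class at most two,
\item is \shp-complete but has a fully polynomial randomized approximation scheme if $\m G$ is any other solvable group,
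\item is \shp-complete and \np-hard to approximate if $\m G$ is not solvable.
\end{itemize}
\end{cor}

The algorithm in Theorem~\ref{thm-alg} translates an equation into a quadratic equation over an abelian group. For hardness we need an argument that covers all other solvable algebras, from $p$-groups of class three to groups such as $\m S_3$, in which different primes interact. The following lemma provides it. It assumes no algebraic structure on the domain.

\begin{lm}\label{lm-key}
Let $X$ be a finite set, $V$ a finite abelian group and $o_1,o_2,o_3\in X$. Let $f\colon X^3\to V$ be a nonzero function such that $f(x_1,x_2,x_3)=0$ whenever $x_i=o_i$ for some $i$. Then the following problem is \shp-hard: given $v\in V$ and a sum $F$ of terms $\pm f(x_i,x_j,x_k)$, count the assignments in $X$ for which $F=v$.
\end{lm}

Section~\ref{sec-back} collects the definitions and the known results that we use. Section~\ref{sec-struct} describes equations over $2$-supernilpotent algebras, and Section~\ref{sec-key} proves Lemma~\ref{lm-key}. Theorems~\ref{thm-alg}, \ref{thm-word} and~\ref{thm-approx} are proved in Sections~\ref{sec-exact}, \ref{sec-const} and~\ref{sec-approx}, respectively. The last two of these use only group theory. Section~\ref{sec-conc} contains final remarks.

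\section{Background material}\label{sec-back}
All algebras over which we solve equations are finite and have finitely many basic operations. A \emph{polynomial} is a function built from variables, constants and basic operations. A \emph{Mal'cev term} is a term $d$ satisfying $d(x,y,y)=x=d(y,y,x)$. In a group one can take $xy^{-1}z$. We refer to \cite{fm} for the commutator of congruences. A finite algebra from a congruence modular variety is \emph{solvable} if $[\mu,\mu]\leq\theta$ whenever the congruence $\mu$ covers $\theta$. It is \emph{$2$-step nilpotent} if $[1,[1,1]]=0$.

We need three standard facts. The first comes from tame congruence theory \cite[Theorems 2.8, 5.7, 8.5 and Lemma 4.17]{hm}, and the other two from \cite[Chapters 5--7]{fm}.

\begin{thm}\label{thm-facts}
Let $\m A$ be a finite algebra from a congruence modular variety.
\begin{enumerate}
\item If $\m A$ is not solvable, then it has a unary polynomial $e$ with a two-element range $\{0,1\}$, and binary polynomials $\wedge,\vee$ that act on $\{0,1\}$ as conjunction and disjunction.
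\item If $\m A$ is solvable, then it has a Mal'cev term $d$. Moreover, if $\mu$ covers $\theta$ and $o\in A$, then the $\theta$-classes contained in $o/\mu$ form an abelian group with zero $o/\theta$, addition $d(x,o,y)$ and negation $d(o,x,o)$.
\item If $\m A$ is $2$-step nilpotent, then $A$ can be identified with $L\times Q$, where $L$ and $Q$ are abelian groups, in such a way that every $n$-ary basic operation has the form
\begin{equation}\label{eq-form}
p(\ov l,\ov q)=\bigl(\lambda(\ov l)+\tau(\ov q),\ \alpha(\ov q)+c\bigr).
\end{equation}
Here $\lambda\colon L^n\to L$ and $\alpha\colon Q^n\to Q$ are group homomorphisms, $c\in Q$, and $\tau\colon Q^n\to L$ is a function.
\end{enumerate}
\end{thm}

Constants and projections have the form \eqref{eq-form}, and composition preserves it. Hence in case (3) every polynomial has this form.

Higher commutators are due to Bulatov \cite{bulatov-comm}, and we need only one case of his definition. An algebra is \emph{$2$-supernilpotent} if the following holds for every polynomial $f$ in three blocks of variables and all tuples $\ov a_i,\ov b_i$ of matching lengths: if
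\begin{equation}\label{eq-tc}
f(\ov x_1,\ov x_2,\ov a_3)=f(\ov x_1,\ov x_2,\ov b_3)
\end{equation}
for $(\ov x_1,\ov x_2)=(\ov a_1,\ov a_2),(\ov a_1,\ov b_2),(\ov b_1,\ov a_2)$, then \eqref{eq-tc} also holds for $(\ov b_1,\ov b_2)$. A $2$-supernilpotent algebra with a Mal'cev term is $2$-step nilpotent \cite{am}.

A polynomial $f(\ov x_1,\ov x_2,\ov x_3)$ is \emph{absorbing} at $(\ov a_1,\ov a_2,\ov a_3)$ with value $o$ if it takes the value $o$ whenever $\ov x_i=\ov a_i$ for some $i$. Given a Mal'cev term $d$, tuples $\ov a_i$ and an element $o$, put
\[
D_if=d\bigl(f,\ f|_{\ov x_i=\ov a_i},\ o\bigr).
\]
Then $D_if=o$ whenever $\ov x_i=\ov a_i$. If $j\neq i$ and $f=o$ whenever $\ov x_j=\ov a_j$, then $D_if$ has the same property. Therefore $D_1D_2D_3f$ is always absorbing with value~$o$. The next lemma is essentially contained in \cite{am}, and we include a short proof.

\begin{lm}\label{lm-abs}
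Let $\m A$ be a finite algebra from a congruence modular variety.
\begin{enumerate}
\item If $\m A$ is $2$-supernilpotent, then all its absorbing polynomials are constant, it has a Mal'cev term, and it is $2$-step nilpotent.
\item If $\m A$ has a Mal'cev term and is not $2$-supernilpotent, then it has a nonconstant absorbing polynomial.
\item A finite group is $2$-supernilpotent if and only if it is nilpotent of class at most two.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $f$ be absorbing at $(\ov a_1,\ov a_2,\ov a_3)$ with value $o$. For any $\ov b_1,\ov b_2,\ov b_3$ the three premises \eqref{eq-tc} hold, so $f(\ov b_1,\ov b_2,\ov b_3)=f(\ov b_1,\ov b_2,\ov a_3)=o$. In a non-solvable algebra $e(x_1)\wedge(e(x_2)\wedge e(x_3))$ is absorbing and nonconstant. So $\m A$ is solvable, hence has a Mal'cev term, and hence is $2$-step nilpotent.

(2) Let $f,\ov a_i,\ov b_i$ violate the definition. Put $o=f(\ov b_1,\ov b_2,\ov a_3)$ and $o'=f(\ov b_1,\ov b_2,\ov b_3)$, so that $o\neq o'$. On the cube $\prod_i\{\ov a_i,\ov b_i\}$ the polynomial $D_3f$ equals $o'$ at $(\ov b_1,\ov b_2,\ov b_3)$ and $o$ at the other seven vertices. Since $d(x,o,o)=x$, applying $D_2$ and $D_1$ does not change these eight values. Thus $D_1D_2D_3f$ is not constant.

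(3) The polynomial $[[x_1,x_2],x_3]$ is absorbing, so a $2$-supernilpotent group has class at most two. Conversely, over a group of class at most two every polynomial can be collected into the form
\[
g\cdot\prod_i u_i(x_i)\cdot\prod_{i<j}[x_i,x_j]^{b_{ij}},\qquad u_i(x)=x^{a_i}[x,g_i].
\]
Suppose it is absorbing. After translating the variables we may assume that it is absorbing at the all-ones tuple, with value $g$. If at most two variables differ from $1$, then some block consists of ones. This shows first that each $u_i$ is identically $1$, and then that each $[x_i,x_j]^{b_{ij}}$ is. So the polynomial is constant, and (2) applies.
\end{proof}

We use two results from counting complexity. For a symmetric matrix $M$ indexed by a finite set $X$ and a multigraph $\Gamma=(W,E)$, let
\[
Z_M(\Gamma)=\sum_{\xi\colon W\to X}\ \prod_{uv\in E}M(\xi(u),\xi(v)).
\]
Bulatov and Grohe \cite{bg} proved that for nonnegative $M$ this function is \shp-hard whenever some connected non-bipartite component of $M$ has rank at least two. We need the following special case.

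\begin{thm}[\cite{bg}]\label{thm-bg}
Let $M$ be symmetric with nonnegative rational entries. Suppose that $M(a,a)>0$, $M(a,b)>0$ and $M(a,a)M(b,b)\neq M(a,b)^2$ for some $a,b$. Then computing $Z_M$ is \shp-hard.
\end{thm}

\begin{thm}[\cite{ccll}]\label{thm-gauss}
Fix a positive integer $N$. Given $f\in\mathbb Z[k_1,\ldots,k_r]$ of degree at most two, the sum $\sum_{\ov k\in\mathbb Z_N^r}\exp(2\pi i f(\ov k)/N)$ can be computed exactly in polynomial time.
\end{thm}

All complex numbers in our algorithms lie in a cyclotomic field that depends only on the algebra, so arithmetic is exact. The symbol $\E$ denotes the uniform average over the indicated variables.

We shall also combine $t$ expressions by means of a fixed binary expression. We always do this along a balanced binary tree. Each of the $\lceil\log_2t\rceil$ levels multiplies the maximal length by at most a constant, so the length grows by a factor polynomial in $t$. The same holds for tuples of expressions of a fixed arity.

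\section{The structure of $2$-supernilpotent algebras}\label{sec-struct}
In this section $\m A$ is a finite $2$-supernilpotent algebra from a congruence modular variety. We show that the solutions of an equation over $\m A$ are described by the zeros of a quadratic map between abelian groups.

By Lemma~\ref{lm-abs} and Theorem~\ref{thm-facts}, the algebra has a Mal'cev term $d$, and we may assume that $A=L\times Q$ and all polynomials have the form \eqref{eq-form}. Put $o=(0,0)$.

An affine map $\lambda_1x+\lambda_2y+\lambda_3z+c$ on an abelian group satisfies the Mal'cev identities only if it is $x-y+z$. Apply this to the second coordinate of $d$ and to the restriction of $d$ to $L\times\{0\}$. We obtain
\begin{equation}\label{eq-d}
d\bigl((l_1,q_1),(l_2,q_2),(l_3,q_3)\bigr)
=\bigl(l_1-l_2+l_3+\tau_d(q_1,q_2,q_3),\ q_1-q_2+q_3\bigr).
\end{equation}
The identity $d(x,x,o)=o$ gives $\tau_d(q,q,0)=0$ for all $q$. It follows that $d(x,y,o)=o$ if and only if $x=y$. Hence $g_1=g_2$ has the same solutions as $p=o$, where $p=d(g_1,g_2,o)$.

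Call a map $\varphi\colon H\to V$ between abelian groups \emph{quadratic} if
\[
\sum_{I\subseteq\{1,2,3\}}(-1)^{|I|}\,\varphi\Bigl(h+\sum_{i\in I}h_i\Bigr)=0
\qquad\text{for all }h,h_1,h_2,h_3\in H.
\]

\begin{lm}\label{lm-quad}
Let $p$ be an $n$-ary polynomial of $\m A$, written as in \eqref{eq-form}, and let $s\in Q^n$ satisfy $\alpha(s)+c=0$. Put $H=\ker\alpha$ and $V=L/\lambda(L^n)$, and define
\[
\varphi\colon H\to V,\qquad\varphi(h)=\tau(s+h)+\lambda(L^n).
\]
Then $\varphi$ is quadratic, and the equation $p=o$ has exactly $|\ker\lambda|\cdot|\varphi^{-1}(0)|$ solutions.
\end{lm}
\begin{proof}
The second coordinate of $p(\ov l,\ov q)$ vanishes exactly when $\ov q=s+h$ with $h\in H$. For such $\ov q$ the equation $\lambda(\ov l)=-\tau(\ov q)$ has $|\ker\lambda|$ solutions if $\varphi(h)=0$ and none otherwise. This gives the count.

Now fix $h,h_1,h_2,h_3\in H$. Write $x\cdot y=d(x,o,y)$ and apply this operation to tuples coordinatewise. Let $\ov a=(0,s+h)$ and $\ov b_i=(0,h_i)$ in $A^n=L^n\times Q^n$, and consider the polynomial
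\[
f(\ov x_1,\ov x_2,\ov x_3)=p\bigl(((\ov a\cdot\ov x_1)\cdot\ov x_2)\cdot\ov x_3\bigr).
\]
For $I\subseteq\{1,2,3\}$ let $f_I$ be its value when $\ov x_i=\ov b_i$ for $i\in I$ and $\ov x_i=\ov o=(o,\ldots,o)$ for $i\notin I$. By \eqref{eq-d}, the $Q^n$-part of the argument of $p$ is then $s+h+\sum_{i\in I}h_i$. Therefore $f_I=(l_I,0)$, where the class of $l_I$ in $V$ is $\varphi(h+\sum_{i\in I}h_i)$.

Form $D_1D_2D_3f$ with respect to $(\ov o,\ov o,\ov o)$ and $o$. It is absorbing, so by Lemma~\ref{lm-abs} it is identically $o$. Its value at $(\ov b_1,\ov b_2,\ov b_3)$ is computed from the eight elements $f_I$ by the operation $d(x,y,o)$, and on $L\times\{0\}$ this operation is subtraction. Hence $\sum_I(-1)^{|I|}l_I=0$. Reducing modulo $\lambda(L^n)$ shows that $\varphi$ is quadratic.
\end{proof}

\section{Behavior of sums of absorbing functions}\label{sec-key}
We now prove Lemma~\ref{lm-key}. A character of $V$ turns a sum of local terms into a product, so the distribution of the sum determines a partition function. We use the second and third arguments of $f$ to make its edge weights positive and not all equal. Passing from complex weights to nonnegative ones by squared absolute values, and then applying Theorem~\ref{thm-bg}, is a familiar step in counting dichotomies \cite{ggjt,cc}. The point here is that absorption alone guarantees the required inequalities.

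Put
\[
h(u,v,y,z,z')=f(u,y,z)-f(v,y,z)-f(u,y,z')+f(v,y,z').
\]
For a character $\psi$ of $V$ and $u,v\in X$ define
\[
R_\psi(u,v)=\E_{y,z,z'}\psi\bigl(h(u,v,y,z,z')\bigr)
=\E_y\Bigl|\E_z\psi\bigl(f(u,y,z)-f(v,y,z)\bigr)\Bigr|^2.
\]
The matrix $R_\psi$ is real and symmetric. Its entries are at most $1$, and its diagonal entries equal $1$. For $y=o_2$ the inner average equals $1$, so every entry is at least $1/|X|$.

Choose $a,b,c\in X$ with $f(a,b,c)\neq0$, and a character $\chi$ with $\chi(f(a,b,c))\neq1$. For $u=a$, $v=o_1$ and $y=b$ the inner average in $R_\chi$ is $\E_z\chi(f(a,b,z))$. This is an average of complex numbers of modulus one, and the terms for $z=o_3$ and $z=c$ differ. So its modulus is less than one, and
\[
R_\chi(a,o_1)<1.
\]

Let $m$ be the exponent of $V$ and let $U=\{k:1\leq k<m,\ \gcd(k,m)=1\}$. Define
\[
M(u,v)=\prod_{k\in U}R_{\chi^k}(u,v).
\]
This is the norm of $R_\chi(u,v)$ from the $m$-th cyclotomic field to $\mathbb Q$, so it is rational. The matrix $M$ is symmetric and positive, has ones on the diagonal, and satisfies $M(a,o_1)<1$. By Theorem~\ref{thm-bg}, computing $Z_M$ is \shp-hard.

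Given $\Gamma=(W,E)$, take a variable $x_u$ for each vertex $u$, and variables $y_{e,k}$, $z_{e,k}$, $z'_{e,k}$ for each $e\in E$ and $k\in U$. Let
\[
F=\sum_{e=uv\in E}\ \sum_{k\in U}k\cdot h(x_u,x_v,y_{e,k},z_{e,k},z'_{e,k}).
\]
Writing multiplication by $k$ as repeated addition, we see that $F$ is a sum of $O(|E|)$ terms of the permitted form. Once the vertex variables are fixed, the summands for different pairs $(e,k)$ are independent. If $n$ is the total number of variables, we get
\[
\frac{Z_M(\Gamma)}{|X|^{|W|}}=\E\chi(F)=\frac1{|X|^n}\sum_{v\in V}\chi(v)\,|F^{-1}(v)|.
\]
Thus $Z_M(\Gamma)$ can be computed from $|V|$ instances of the problem in the lemma. \qed

\section{Exact counting}\label{sec-exact}
In this section we prove Theorem~\ref{thm-alg}. Both problems belong to \shp, and expressions are special circuits. So it suffices to give the algorithm for \ncsat{A} and to prove hardness for \npol{A}.

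\subsection*{The algorithm}
Let $\m A$ be $2$-supernilpotent. As in Section~\ref{sec-struct}, replace the input by an equation $p=o$, where $p$ is given by a circuit.

We find $c$, $\alpha$ and $\lambda$ by evaluating the circuit on the $O(n)$ tuples that differ from $\ov o$ in at most one position. Any value $\tau(\ov q)$ is obtained by one more evaluation, at $(0,\ov q)$. Linear algebra over the fixed abelian group $Q$ decides whether $\alpha(s)+c=0$ has a solution $s$. If it has none, the answer is zero. Otherwise we find such an $s$, generators $h_1,\ldots,h_r$ of $H=\ker\alpha$, and the numbers $|H|$ and $|\ker\lambda|$. By Lemma~\ref{lm-quad} it remains to compute
\[
|\varphi^{-1}(0)|=\frac1{|V|}\sum_{\chi}\ \sum_{h\in H}\chi(\varphi(h)),
\]
where $\chi$ runs over the at most $|A|$ characters of $V$.

Fix $\chi$ and let $m=|A|$. Define $F\colon\mathbb Z^r\to\mathbb Z_m$ by
\[
\chi\bigl(\varphi(k_1h_1+\dots+k_rh_r)\bigr)=\exp\bigl(2\pi iF(\ov k)/m\bigr).
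\]
Since $\varphi$ is quadratic, all third differences of $F$ vanish. For nonnegative $k_j$, Newton's interpolation formula therefore gives
\[
F(\ov k)\equiv a+\sum_ja_jk_j+\sum_jb_{jj}\binom{k_j}{2}+\sum_{j<j'}b_{jj'}k_jk_{j'}\pmod m.
\]
The integer coefficients can be read off from the $O(r^2)$ values of $F$ at nonnegative tuples with sum at most two.

Twice the right-hand side is a polynomial $f$ of degree at most two with integer coefficients. Let $N=2m$. The map $\ov k\mapsto\sum_jk_jh_j$ is a surjective homomorphism from $\mathbb Z_N^r$ to $H$, so
\[
\sum_{h\in H}\chi(\varphi(h))=\frac{|H|}{N^r}\sum_{\ov k\in\mathbb Z_N^r}\exp\bigl(2\pi if(\ov k)/N\bigr).
\]
The last sum is computed in polynomial time by Theorem~\ref{thm-gauss}.

\subsection*{Hardness}
Suppose first that $\m A$ is not solvable, and take $e,\wedge,\vee$ from Theorem~\ref{thm-facts}(1). Let $M(a,b)=1$ if $e(a)\vee e(b)=1$, and $M(a,b)=0$ otherwise. Any $a,b$ with $e(a)=1$ and $e(b)=0$ satisfy the assumptions of Theorem~\ref{thm-bg}. For a multigraph $\Gamma=(W,E)$ with at least one edge, the equation
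\[
\bigwedge_{uv\in E}\bigl(e(x_u)\vee e(x_v)\bigr)=1
\]
has exactly $Z_M(\Gamma)$ solutions in $A^W$. Written along a balanced tree, it has polynomial length. So \npol{A} is \shp-hard.

Now suppose that $\m A$ is solvable but not $2$-supernilpotent. It has a Mal'cev term $d$ and, by Lemma~\ref{lm-abs}, a nonconstant absorbing polynomial $f$, with value $o$ say. After adding dummy variables, we may assume that its three blocks have the same length $k$. Put $X=A^k$, so that $f\colon X^3\to A$.

Choose a congruence $\theta$ maximal with the property $f(X^3)\not\subseteq o/\theta$. It is not the total congruence, so it has a cover $\mu$, and $f(X^3)\subseteq o/\mu$ by maximality. Let $V$ be the abelian group of $\theta$-classes in $o/\mu$ given by Theorem~\ref{thm-facts}(2). The function $f/\theta\colon X^3\to V$ satisfies the assumptions of Lemma~\ref{lm-key}.

Let $F$ be a signed sum of copies of $f/\theta$. Replace each variable over $X$ by a block of $k$ variables over $A$. Write negation as $d(o,x,o)$, and perform the additions by $d(x,o,y)$ along a balanced tree. The result is an expression $p$ of polynomial length with $p/\theta=F$. For a class $v\in V$ we have
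\[
|F^{-1}(v)|=\sum_{a\in v}|p^{-1}(a)|.
\]
Each summand is an instance of \npol{A}, which is therefore \shp-hard by Lemma~\ref{lm-key}. \qed

\section{Equations without constants}\label{sec-const}
Theorem~\ref{thm-word} follows from Theorem~\ref{thm-alg}, Lemma~\ref{lm-abs}(3) and the lemma below.

If we replace constants by new variables, the count becomes a sum over all values of these variables, and we have to isolate one summand. We do so by the linear independence of multiplicative functions. This principle is known in the counting of graph homomorphisms as complexity monotonicity \cite{cdm} or Dedekind interpolation \cite{blr}.

\begin{lm}\label{lm-const}
For every finite group $\m G$, the problem \npol{G} reduces to \nword{G} in polynomial time.
\end{lm}
\begin{proof}
Let $r=|G|$ and reserve variables $\ov y=(y_1,\ldots,y_r)$. We consider words $w(\ov y,\ov x)$ with any number of further variables $\ov x$. For $\ov g\in G^r$ and an irreducible complex character $\chi$ of $\m G$ put
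\[
\Phi_{\ov g,\chi}(w)=\frac{1}{\chi(1)}\E_{\ov x}\chi\bigl(w(\ov g,\ov x)\bigr).
\]
The indicator function of $1\in G$ is $\frac1r\sum_\chi\chi(1)\chi$. Hence
\begin{equation}\label{eq-pointed}
\Pr_{\ov x}\bigl[w(\ov g,\ov x)=1\bigr]=\frac1r\sum_\chi\chi(1)^2\,\Phi_{\ov g,\chi}(w).
\end{equation}
Let $\Phi_1,\ldots,\Phi_k$ be the distinct functions among the $\Phi_{\ov g,\chi}$. Averaging \eqref{eq-pointed} over $\ov g$ gives
\begin{equation}\label{eq-mix}
P_{\m G}(w)=\sum_{i=1}^ka_i\Phi_i(w),
\end{equation}
where the $a_i$ are positive rationals that do not depend on $w$.

For words $w,u$ define
\[
w*u=w(\ov y,\ov x)\cdot t^{-1}u(\ov y,\ov x')\,t,
\]
where $\ov x'$ and $t$ are fresh variables. By Schur's lemma,
\[
\E_t\chi(a\,t^{-1}bt)=\frac{\chi(a)\chi(b)}{\chi(1)}\qquad\text{for all }a,b\in G.
\]
Consequently $\Phi_i(w*u)=\Phi_i(w)\Phi_i(u)$. Also, every $\Phi_i$ takes the value $1$ on the empty word.

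The functions $\Phi_i$ are linearly independent. Otherwise take a nontrivial relation $\sum_ic_i\Phi_i=0$ with as few nonzero coefficients as possible. At least two coefficients are nonzero, say $c_1$ and $c_2$. Choose $u$ with $\Phi_1(u)\neq\Phi_2(u)$. Evaluating the relation at $w*u$ and at $w$ yields
\[
\sum_ic_i\bigl(\Phi_i(u)-\Phi_1(u)\bigr)\Phi_i(w)=0\qquad\text{for all }w.
\]
This is a shorter nontrivial relation, a contradiction.

So there are words $u_1,\ldots,u_k$, depending only on $\m G$, such that the matrix $(\Phi_i(u_j))_{i,j}$ is invertible. By \eqref{eq-mix},
\[
P_{\m G}(w*u_j)=\sum_{i=1}^ka_i\Phi_i(u_j)\,\Phi_i(w),\qquad j=1,\ldots,k.
\]
Thus $k$ queries to \nword{G} and the solution of a fixed invertible linear system give all the $\Phi_i(w)$. They determine the probability \eqref{eq-pointed} for every $\ov g$. If $\ov g$ lists all elements of $G$, then any equation with constants can be rewritten in polynomial time as $w(\ov g,\ov x)=1$. This completes the reduction.
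\end{proof}

\section{Approximate counting}\label{sec-approx}
In this section we prove Theorem~\ref{thm-approx}. Nikolov and Segal \cite{ns} proved that for every finite solvable group $\m G$ there is $c>0$ such that $P_{\m G}(w)\geq c$ for all words $w$, in any number of variables. Evaluate $w$ on $\lceil4/(c\delta^2)\rceil$ independent uniform assignments and return the fraction that are solutions. Chebyshev's inequality gives part (1).

For part (2) we reduce from positive one-in-three satisfiability. An instance is a list of triples of Boolean variables, and we ask for an assignment that makes exactly one variable in each triple true. This problem is \np-complete \cite{schaefer}. Our word will have many auxiliary variables. A satisfying assignment will give a solution for every value of them, while for an unsatisfiable instance almost no value of them will extend to a solution.

A finite group is \emph{just non-solvable} if it is not solvable but all its proper quotients are. Every finite non-solvable group has such a quotient. A just non-solvable group has a unique minimal normal subgroup $N$, since otherwise it would embed in a product of two solvable groups. The subgroup $N$ is not solvable, so $[N,N]=N$.

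Let $\psi$ be an epimorphism from a group $F$ onto a just non-solvable group. For normal subgroups $K,K'$ of $F$ we then have
\begin{equation}\label{eq-prime}
\psi(K)\neq1\ \text{ and }\ \psi(K')\neq1\quad\Longrightarrow\quad\psi(K\cap K')\neq1,
\end{equation}
because $\psi(K\cap K')\supseteq[\psi(K),\psi(K')]\supseteq N$.

All our gadgets come from the next lemma. Its proof follows an idea of Hall \cite{hall}, which Ab\'ert \cite{abert} used to construct words satisfied exactly by the tuples that generate solvable subgroups.

\begin{lm}\label{lm-hall}
Let $F$ be a finitely generated group, $K$ a normal subgroup of $F$, and $r\geq1$. There are $k_1,\ldots,k_r\in K$ with the following property. If $\psi$ maps $F$ homomorphically onto a just non-solvable group of order at most $r$ and $\psi(K)\neq1$, then $\psi(k_1)\neq1$ and $\psi(k_1),\ldots,\psi(k_r)$ generate a non-solvable subgroup.
\end{lm}
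\begin{proof}
Since $F$ is finitely generated, such maps $\psi$ have only finitely many distinct kernels $M_1,\ldots,M_s$. No $M_j$ is contained in another $M_i$, because proper quotients of $F/M_j$ are solvable. By \eqref{eq-prime}, the normal subgroup $K_i=K\cap\bigcap_{j\neq i}M_j$ has nontrivial image in $F/M_i$. This image contains the minimal normal subgroup $N_i$ of $F/M_i$, while the image of $K_i$ in every other $F/M_j$ is trivial.

Hence the image of $K$ in $\prod_iF/M_i$ contains $\prod_iN_i$. As $|N_i|\leq r$, we can choose $k_1,\ldots,k_r$ so that for each $i$ their images list all elements of $N_i$, beginning with a nontrivial one.
\end{proof}

From now on $\m G$ is not solvable, $r=|G|$, and $\ov g\in G^r$ lists the elements of $G$. Let $\m S$ be a non-solvable quotient of $\m G$ of least order. Then $\m S$ is just non-solvable. Call a tuple over $S$ \emph{rich} if it generates a non-solvable subgroup. We apply Lemma~\ref{lm-hall} three times.

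First take $F=K=G$. We obtain an element $b\in G$ such that
\begin{equation}\label{eq-b}
\pi(b)\neq1\quad\text{for every epimorphism }\pi\colon\m G\to\m S.
\end{equation}
Put $\rho=\{(b,1,1),(1,b,1),(1,1,b)\}$.

Next let $F=K$ be the free group on two $r$-tuples of variables. We obtain an $r$-tuple of words $\ov\sigma(\ov z,\ov z')$. If $\ov c\in S^r$ or $\ov c'\in S^r$ is rich, then the subgroup generated by both tuples has a just non-solvable quotient of order at most $r$. Hence $\ov\sigma(\ov c,\ov c')$ is rich and its first entry is not $1$. On the other hand, $\ov\sigma(\ov1,\ov1)=\ov1$ in every group. Thus $\ov\sigma$ behaves like a disjunction.

The third application gives a test for one triple.

\begin{lm}\label{lm-clause}
There is an $r$-tuple of words $\ov C(\ov y,\ov x,\ov z)$, where $\ov y,\ov z$ have length $r$ and $\ov x$ has length three, with the following properties.
\begin{enumerate}
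\item In $\m G$ we have $\ov C(\ov g,\ov a,\ov c)=\ov1$ for all $\ov a\in\rho$ and $\ov c\in G^r$.
\item Let $\eta$ be an assignment in $\m S$ such that $\eta(\ov z)$ is rich and $\eta(\ov C)$ is not. Then there is an epimorphism $\pi\colon\m G\to\m S$ with $\eta(\ov y)=\pi(\ov g)$ and $\eta(\ov x)\in\pi(\rho)$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $F$ be free on $\ov y,\ov x,\ov z$. For $\ov a\in\rho$ and $\ov c\in G^r$, the assignment $(\ov g,\ov a,\ov c)$ defines an epimorphism $\beta_{\ov a,\ov c}\colon F\to G$. Let $K$ be the intersection of the kernels of these finitely many maps, and let $\ov C$ be the tuple given by Lemma~\ref{lm-hall}. Property (1) holds because $\ov C\in K^r$.

For (2), regard $\eta$ as a homomorphism $F\to S$. Its image $H$ is not solvable, so there is an epimorphism $\kappa$ from $H$ onto a just non-solvable group $T$. Put $\psi=\kappa\eta$. If $\psi(K)\neq1$, then $\eta(\ov C)$ is rich by Lemma~\ref{lm-hall}, contrary to assumption. So $\psi(K)=1$.

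By \eqref{eq-prime}, $\psi$ is then trivial on the kernel of one of the maps $\beta=\beta_{\ov a,\ov c}$. Thus $\psi=\pi'\beta$ for some epimorphism $\pi'\colon G\to T$. The choice of $\m S$ gives
\[
|T|\geq|S|\geq|H|\geq|T|.
\]
Hence $H=S$ and $\kappa$ is an isomorphism. The epimorphism $\pi=\kappa^{-1}\pi'$ satisfies $\eta=\pi\beta$, which proves (2).
\end{proof}

Consider an instance with variables $x_1,\ldots,x_m$ and $k\geq2$ triples. Let $\gamma=1/(2r^r)$, and let $t$ be the least integer such that
\[
t\geq k,\qquad \gamma t\geq(r+m)\log_2r,\qquad t>4/\gamma^2.
\]
Then $t=O(k+m)$. Take $t$ disjoint $r$-tuples of new variables $\ov z_1,\ldots,\ov z_t$, and combine them by $\ov\sigma$ along a balanced tree into an $r$-tuple of words $\ov Z$. For each triple $(x_i,x_j,x_l)$ of the instance form the \emph{test} $\ov C(\ov y,x_i,x_j,x_l,\ov Z)$. Combine the $k$ tests by $\ov\sigma$ along a second balanced tree, and let $w$ be the first entry of the result. The word $w$ is computable in polynomial time, and its length is $\ell\leq t^D$ for a constant $D$ depending only on $\m G$.

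Suppose the instance is satisfiable. Set $\ov y=\ov g$, and give $x_i$ the value $b$ if it is true and the value $1$ if it is false. By Lemma~\ref{lm-clause}(1) all tests equal $\ov1$, whatever the values of the $\ov z_j$. So $w=1$, and
\begin{equation}\label{eq-yes}
P_{\m G}(w)\geq r^{-r-m}\geq2^{-\gamma t}.
\end{equation}

Now suppose the instance is unsatisfiable. Consider any assignment in $\m G$ with $\ov z_j=\ov g$ for some $j$, and let $\eta$ be its image in $\m S$ under a fixed quotient map. Then $\eta(\ov z_j)$ is rich, and hence so is $\eta(\ov Z)$.

We claim that some test is rich under $\eta$. Otherwise Lemma~\ref{lm-clause}(2) gives an epimorphism $\pi$ for each triple. These epimorphisms coincide, since $\pi(\ov g)=\eta(\ov y)$ and $\ov g$ lists all of $G$. By \eqref{eq-b} we have $\pi(b)\neq1$. So each triple contains exactly one variable with $\eta(x_i)=\pi(b)$, and making these variables true satisfies the instance. This contradiction proves the claim.

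It follows that one argument of the topmost $\ov\sigma$ is rich, so $\eta(w)\neq1$. Thus no solution of $w=1$ in $\m G$ has $\ov z_j=\ov g$ for any $j$, and
\begin{equation}\label{eq-no}
P_{\m G}(w)\leq(1-r^{-r})^t\leq2^{-2\gamma t}.
\end{equation}

Finally let $\varepsilon=1/(2D)$, so that $2^{\ell^\varepsilon}\leq2^{\sqrt t}$. Since $2\sqrt t<\gamma t$, an approximation within this factor distinguishes \eqref{eq-yes} from \eqref{eq-no}. This proves part (2) of Theorem~\ref{thm-approx}. \qed

\section{Conclusions}\label{sec-conc}
The criterion in Theorem~\ref{thm-alg} is easy to apply to familiar structures. A nontrivial finite lattice is not solvable, so it always gives a \shp-complete problem. A finite ring, not necessarily associative or unital, is on the tractable side exactly when all products of three elements vanish. Indeed, $(xy)z$ and $x(yz)$ are absorbing. If both vanish, then every polynomial is a sum of functions of at most two variables, and an absorbing sum of this kind is constant.

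With constants, approximation is at least as hard as deciding satisfiability. For circuits over groups this settles the question. Over a nilpotent group, the density bound of Kawa\l{}ek and Krzaczkowski \cite{kk}, applied to each Sylow subgroup, shows that sampling approximates \ncsat{G}. Over every other group satisfiability is already \np-complete \cite{gr,hs}. So the boundary for approximation is nilpotency for circuits with constants and solvability for words without constants, although the boundary for exact counting is the same in both cases.

Three questions remain. The first is to classify the approximation of \npol{G} for solvable groups that are not nilpotent. The second is whether the algorithm of Theorem~\ref{thm-approx}(1) can be made deterministic. The third is whether Theorem~\ref{thm-alg} has an analogue for equations without constants over general algebras, where the character argument of Lemma~\ref{lm-const} is not available.

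\end{document}
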